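# Sharp existence criteria and optimal asymptotics for linear $q$-difference-differential equations with Fuchsian and irregular singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lastra, Malek and Sanz constructed solutions of a family of singular $q$-difference-differential Cauchy problems. Because of small divisors, their $q$-Gevrey remainder estimates contain an extra factor $\Gamma(\alpha(n+1))$. We show that the true Gevrey exponent in their setting is $\alpha/2$, and we find the exact type. We also remove their restriction on $\arg q$, prove uniqueness, and replace their hypotheses on the exponents and the data by one growth condition. The exponent in this condition is sharp: beyond it there is, for generic coefficients, no solution.

## 1. Introduction

### 1.1. The problem

Let $q\in\mathbb C$ with $Q:=|q|>1$, and put $(Tx)(t)=t\,x(qt)$. Fix integers $S,r_2\ge1$ and $r_1\ge0$, and put $\alpha=r_1/r_2$. We study

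$$
\big(1+(z\partial_z+1)^{r_1}T^{r_2}\big)\partial_z^SX(t,z)=\sum_{\xi\in E}b_\xi\,z^{s_\xi}\,T^{a_\xi}(\partial_z^{k_\xi}X)(t,q^{-m_\xi}z).\tag{1}
$$

Here $E$ is a finite nonempty set, $b=(b_\xi)\in\mathbb C^E$, and $s_\xi,a_\xi,k_\xi,m_\xi$ are nonnegative integers with $k_\xi<S$. The equations of [6] are those in which $a_\xi$ and $m_\xi$ depend only on $k_\xi$. Put

$$
d_\xi=S+s_\xi-k_\xi\ge1,\qquad d^*=\max_\xi d_\xi,\qquad M=\max(r_2,\max_\xi a_\xi).
$$

Given data $\hat X_j\in\mathbb C[[t]]$, $0\le j<S$, there is a unique formal solution $\hat X=\sum_nf_n(z)t^n$ with $\partial_z^j\hat X(t,0)=\hat X_j$. The formal $q$-Borel transform sends $t^n$ to $q^{-n(n-1)/2}\tau^n$. We always assume that the transforms $W_j$ of the $\hat X_j$ converge near $0$.

For a direction $\lambda\in\mathbb C^*$ let $\Lambda=\lambda q^{\mathbb Z}$. Only $\Lambda$ matters, so we may take $1\le|\lambda|<Q$. Let $\Theta(x)=\sum_{n\in\mathbb Z}q^{-n(n-1)/2}x^n$. The $q$-Laplace transform of Ramis and Zhang [10, 13] of a function $w:\Lambda\to\mathbb C$ is

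$$
\mathcal Lw(t)=\sum_{\tau\in\Lambda}\frac{w(\tau)}{\Theta(\tau/t)}=\frac1{\Theta(\lambda/t)}\sum_{l\in\mathbb Z}w(\lambda q^l)\,q^{-l(l+1)/2}\Big(\frac t\lambda\Big)^l.\tag{2}
$$

Whenever a direction is fixed, we assume that each $W_j$ is also given on $\Lambda$, in agreement with its Taylor series near $0$, and that $\mathcal LW_j$ converges for small $t\neq0$. As in [6], the analytic initial conditions are

$$
\partial_z^jX(t,0)=\mathcal LW_j(t),\qquad 0\le j<S.\tag{3}
$$

For polynomial data we take the $W_j$ to be polynomials on all of $\Lambda$; then $\mathcal LW_j=\hat X_j$.

Asymptotic expansions are taken in the sets
$$
\mathcal T_{\delta,r}=\{t:\ 0<|t|<r,\ \ |1+\tau/t|>\delta\text{ for all }\tau\in\Lambda\}.
$$
The small divisors are described, for $h\ge S$, by
$$
u_h=h-S+1,\qquad \Delta_h(\tau)=1+u_h^{r_1}\tau^{r_2},\qquad\delta_h(\lambda)=\inf_{\tau\in\Lambda}|\Delta_h(\tau)|\in[0,1].
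$$

### 1.2. Previous results

The main theorem of Lastra, Malek and Sanz [6, Theorem 5] makes the following assumptions.

- **(L1)** $a_\xi\ge1$ and $2a_\xi\le d_\xi\le m_\xi$ for all $\xi$.
- **(L2)** $\arg q=2\pi/(Nr_2)$ for an integer $N\ge1$, and $\lambda$ avoids certain sectors. The authors note that what is needed is a uniform positive lower bound for the $\delta_h$.
- **(L3)** The $W_j$ are holomorphic near $\Lambda$ and on prescribed discs, and $|W_j(\lambda q^l)|\le CB^lQ^{l^2/4}$ for $l\ge0$, with compatibility conditions on the constants.

It gives a solution of (1), (3), holomorphic on $\mathcal T_{\delta,r}\times\mathbb C$ for some $r>0$. For $r_1\ge1$ and $|z|\le R$, this solution satisfies

$$
\Big|X(t,z)-\sum_{i<n}f_i(z)t^i\Big|\le CA^n\,\Gamma\big(\alpha(n+1)\big)\,Q^{n(n-1)/2}|t|^n\tag{4}
$$

with some constants $C,A$. For $r_1=0$ the Gamma factor is absent.

To my knowledge this is still the best result for (1) with $r_1\ge1$. The companion paper [7] applies the same method to a related family. Lastra and Malek [3] treat a singularly perturbed version with $r_1=0$, $r_2=1$, under a two-parameter variant of (L1). Their papers [4, 5] study expansions in a perturbation parameter for other equations. Tahara [11] and Tahara and Yamazawa [12] prove summability theorems for different classes of equations. The formal solutions in [12] are $q$-Gevrey of order $1$, and Theorem 2 shows that this generically fails for (1).

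### 1.3. New results

Three invariants govern the problem. The first measures growth at infinity in the Borel plane:

$$
\phi(y)=\max\Big(0,\ \max_{\xi\in E}\frac{a_\xi-r_2-m_\xi y}{d_\xi}\Big),\qquad\kappa=\int_0^\infty\phi(y)\,dy\in[0,\infty].
$$

The second is a weight $\omega$. Let $\mu=\min_\xi m_\xi/d_\xi$. If $\mu>0$, put

$$
\omega(y)=\tfrac12\mu y^2\log Q,\qquad G_n=\Big(\frac{\alpha n}{e\mu\log Q}\Big)^{\alpha n/2},\qquad\sigma=\frac\alpha2 .
$$

If $\mu=0$, let $\nu=\min\{(S-k_\xi+\alpha a_\xi)/d_\xi:\ m_\xi=0\}>0$ and put

$$
\omega(y)=\nu y\log y,\qquad G_n=\Big(\frac{\alpha n}{e\nu\log(n+1)}\Big)^{\alpha n},\qquad\sigma=\alpha,
$$

with $\omega(0)=0$. A term $\xi$ is *leading* if it attains the minimum defining $\mu$ in the first case, or $\nu$ in the second.

The third invariant is arithmetic:
$$
\beta(\lambda)=\limsup_{h\to\infty}\frac{\log(1/\delta_h(\lambda))}{\omega(h)}.
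$$
We set $\beta(\lambda)=\infty$ if some $\delta_h(\lambda)$ vanishes.

A *$\lambda$-solution* is a solution of (1), (3) for small $t$ such that $\Theta(\lambda/t)X(t,z)$ is holomorphic on $\{0<|t|<r\}\times\{|z|<R\}$ for some $r,R>0$. In other words, its only singularities are at most simple poles along $t\in-\Lambda$. We regard $\lambda$-solutions as germs. The solution constructed in [6] is a $\lambda$-solution.

**Theorem 1 (existence, uniqueness, asymptotics).** *Let $|q|>1$ be arbitrary. Suppose that $\kappa<\infty$, that $\beta:=\beta(\lambda)<1$, and that for some $B,C>0$*

$$
|W_j(\lambda q^l)|\le CB^lQ^{(\frac12-\kappa)l^2}\qquad(l\ge0,\ 0\le j<S).\tag{H}
$$

*Then there is a unique $\lambda$-solution $X$. For some $r_0>0$, the function $\Theta(\lambda/t)X$ is holomorphic on $\{0<|t|<r_0\}\times\mathbb C$. If (H) holds for every $B>0$, with $C$ depending on $B$, one can take $r_0=\infty$.*

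*If $r_1\ge1$, then for all $A>(1-\beta)^{-\sigma}$, $0<r<r_0$ and $\delta,R>0$ there is $C$ such that*

$$
\Big|X(t,z)-\sum_{i<n}f_i(z)t^i\Big|\le CA^n\,G_n\,Q^{n(n-1)/2}|t|^n\qquad(n\ge1,\ t\in\mathcal T_{\delta,r},\ |z|\le R).\tag{5}
$$

*If $r_1=0$, then (5) holds with $G_n=1$ and some $A$.*

Under (L1) we have $\mu\ge1$ and $\phi(y)\le\max(0,\frac12-y)$, so $\kappa\le\frac18$. Condition (L2) gives $\beta=0$, and (L3) gives (H) for every $B$. So Theorem 1 contains the theorem of [6], and it extends the solution of [6] meromorphically to $\mathbb C^*\times\mathbb C$. For $\mu>0$ we have
$$
G_n\le\Big(\frac2{\mu\log Q}\Big)^{\alpha n/2}\,\Gamma\Big(1+\frac{\alpha n}2\Big),
$$
so (5) halves the Gevrey exponent in (4).

The next results show that Theorem 1 is sharp. Fix $q$, the exponents, the data and, where relevant, $\lambda$. "For *generic* $b$" means for all $b$ outside a pluripolar subset of $\mathbb C^E$, and in particular for Lebesgue-almost every $b$. **When $E$ has one element, it means for every $b\ne0$.**

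**Theorem 2 (exact order and type).** *Let $r_1\ge1$. The $f_n$ are entire, and for every $R>0$*
$$
\limsup_{n\to\infty}\left(\frac{\max_{|z|\le R}|f_n(z)|}{G_n\,Q^{n(n-1)/2}}\right)^{1/n}\le1 .
$$
*Suppose that $\hat X_j\neq0$ for some $j\ge k_\xi$, where $\xi$ is a leading term. Then, for generic $b$, equality holds for every $R>0$.*

Dividing (5) by $|t|^n$ and letting $t\to0$ gives $|f_n|\le CA^nG_nQ^{n(n-1)/2}$. So in the case of equality no function at all satisfies (5) with $A<1$. When $\beta=0$, Theorem 1 gives (5) for every $A>1$.

To state the nonexistence theorem, let $\Omega\subset\mathbb C^*$ be any nonempty connected open set with $q^{-1}\Omega\subset\Omega$. A *solution on $\Omega$* is a holomorphic function on $\Omega\times\{|z|<R\}$, for some $R>0$, that satisfies (3) and satisfies (1) for $t\in q^{-M}\Omega$. No growth or asymptotic condition is imposed.

**Theorem 3 (the exponent in (H) is sharp).** *Put $\gamma_j=\limsup_{l\to+\infty}l^{-2}\log_Q|W_j(\lambda q^l)|$. Suppose that $\gamma_j>\frac12-\kappa$ for some $j\ge\max_\xi k_\xi$. Then the following hold for generic $b$.*

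*(a) There is no $\lambda$-solution.*

*(b) If the Laurent series in (2) converges on $\mathbb C^*$ for each of the data $W_0,\dots,W_{S-1}$, there is no solution on any $\Omega$ that contains a circle centred at $0$. This includes $\Omega=\mathcal T_{\delta,r}$ for small $\delta$.*

*(c) If the data are polynomials, there is no solution on any $\Omega$.*

**Theorem 4 (the admissible directions).**

*(a) For every $q$, we have $\beta(\lambda)=0$ outside a set of directions of Hausdorff dimension zero.*

*(b) Let $r_1\ge1$ and $\arg q\notin\pi\mathbb Q$. Then $\inf_h\delta_h(\lambda)=0$ for every $\lambda$. Moreover, for a dense set of directions all $\delta_h$ are positive and $\beta=\infty$.*

*(c) Let $r_1\ge1$ and $\hat X_{S-1}\ne0$, and suppose that some leading term has $d_\xi=1$. If all $\delta_h(\lambda)$ are positive and $\beta(\lambda)>1$, then for generic $b$ there is no $\lambda$-solution.*

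Thus, when $r_1\ge1$ and $\arg q\notin\pi\mathbb Q$, the lower bound needed in [6] holds in no direction, whereas our condition holds in almost every direction.

**Corollary.** *Let the data be polynomials, with $\hat X_j\ne0$ for some $j\ge\max_\xi k_\xi$. For generic $b$, the Cauchy problem has a solution on some $\Omega$ if and only if $\kappa\le\frac12$. If the right side of (1) is a single nonzero term, a solution exists if and only if*
$$
\max(a-r_2,0)^2\le m\,(S+s-k).
$$

This follows from Theorems 1, 3(c) and 4(a), since $\gamma_j=0$ for a nonzero polynomial. For example, when $a\ge1$ the problem
$$
\big(1+(z\partial_z+1)T\big)\partial_zX=T^aX(t,q^{-m}z),\qquad X(t,0)=1,
$$
is solvable exactly when $(a-1)^2\le m$. So the volume shrinking condition $a<m$ assumed in [6] is neither necessary nor sufficient.

We do not decide the borderline case $\beta=1$. For equations with several terms, we do not describe the exceptional sets of coefficients.

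## 2. Preliminaries

The letter $C$ denotes positive constants that may change from line to line. They may depend on the equation, the data, $\lambda$ and fixed auxiliary parameters, but not on $h,l,n,\tau,t,z$. On the nonnegative integers $\omega$ is nondecreasing, $\omega(h)/h\to\infty$, and $\omega(h+1)/\omega(h)\to1$.

### 2.1. The Laplace transform

The facts in this subsection are standard [9, 10, 13].

We have $\Theta(qx)=qx\Theta(x)$. By Jacobi's triple product, the zeros of $\Theta$ are simple and form the set $-q^{\mathbb Z}$. By (2) and the uniqueness of Laurent expansions, every $x(t)$ with $\Theta(\lambda/t)x(t)$ holomorphic on a punctured disc equals $\mathcal Lw$ for a unique $w:\Lambda\to\mathbb C$. Moreover,

$$
\mathcal L(\tau w)=T\mathcal Lw,\qquad\mathcal L(\tau^n)=q^{n(n-1)/2}t^n.\tag{6}
$$

The first identity follows from the functional equation of $\Theta$. The second follows by substituting $l=n-i$ in (2).

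Let $\Theta_Q$ be the theta series with $Q$ in place of $q$. The function $|\Theta(x)|/\Theta_Q(|x|)$ is continuous, invariant under $x\mapsto qx$, and zero only on $-q^{\mathbb Z}$. Hence $\Theta_Q(|\lambda/t|)\le C|\Theta(\lambda/t)|$ on $\mathcal T_{\delta,r}$. On that set we therefore have

$$
\sum_{\tau\in\Lambda}\frac{|\tau|^n}{|\Theta(\tau/t)|}=Q^{n(n-1)/2}|t|^n\,\frac{\Theta_Q(|\lambda/t|)}{|\Theta(\lambda/t)|}\le CQ^{n(n-1)/2}|t|^n.\tag{7}
$$

Keeping only the term $\tau=\lambda$, and using $|\lambda|\ge1$, gives

$$
|\Theta(\lambda/t)|^{-1}\le CQ^{n(n-1)/2}|t|^n.\tag{8}
$$

### 2.2. The recursion

Write $X=\sum_hx_h(t)z^h$. Comparing coefficients of $z^{h-S}$ shows that (1) is equivalent to

$$
\Delta_h(T)x_h=\sum_\xi U_{\xi,h}(T)\,x_{h-d_\xi}\qquad(h\ge S).\tag{9}
$$

Here $U_{\xi,h}=0$ for $h<S+s_\xi$, and otherwise
$$
U_{\xi,h}(\tau)=b_\xi\,c_\xi(h)\,q^{-m_\xi h}\tau^{a_\xi},\qquad c_\xi(h)=q^{m_\xi(S+s_\xi)}\frac{(h-S)!\,(h-d_\xi)!}{h!\,(h-S-s_\xi)!}.
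$$
For $h\ge S+s_\xi$, the factor $c_\xi(h)$ is a nonvanishing rational function of $h$, and

$$
|c_\xi(h)|\asymp h^{-(S-k_\xi)}.\tag{10}
$$

The formal Borel transform turns $T$ into multiplication by $\tau$. So the Borel transforms $w_h$ of the coefficients of $z^h$ in $\hat X$ satisfy
$$
w_j=W_j/j!\quad(j<S),\qquad w_h=\sum_\xi g_{\xi,h}\,w_{h-d_\xi}\quad(h\ge S),\qquad g_{\xi,h}:=U_{\xi,h}/\Delta_h .
$$

A *path* from $h_0$ to $h$ is a sequence $\xi_1,\dots,\xi_p\in E$ such that the integers $h_v=h_{v-1}+d_{\xi_v}$ satisfy $h_p=h$ and $h_v\ge S+s_{\xi_v}$ for $1\le v\le p$. The last condition is equivalent to $h_{v-1}\ge k_{\xi_v}$. Iterating the recursion gives

$$
w_h(\tau)=\sum_{j<S}\ \sum_{\text{paths from }j\text{ to }h}w_j(\tau)\prod_{v=1}^pg_{\xi_v,h_v}(\tau).\tag{11}
$$

This sum has at most $|E|^h$ terms, and $p\le h$ in each.

Formula (11) describes the germ $w_h=\sum_nw_{h,n}\tau^n$, and

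$$
f_n(z)=q^{n(n-1)/2}\sum_hw_{h,n}z^h.\tag{12}
$$

Formula (11) also defines $w_h$ at every *regular* point of $\Lambda$, meaning a point at which no $\Delta_i$ vanishes. Points with $|\tau|>1$ are always regular. Both $w_h(\tau)$ and $w_{h,n}$ are polynomials in $b$ of degree at most $h$. They are monomials when $|E|=1$.

**Lemma 1.** *If $X=\sum x_hz^h$ is a $\lambda$-solution, then $x_h=\mathcal L\tilde w_h$, where $\tilde w_h=w_h$ at all regular points of $\Lambda$. At those points*

$$
|w_h(\lambda q^l)|\le C^{h+|l|+1}Q^{l^2/2}.\tag{13}
$$

*Proof.* By §2.1 we have $x_h=\mathcal L\tilde w_h$ for a unique $\tilde w_h$, and $\tilde w_j=w_j$ for $j<S$. By (6) and (9), $\Delta_h\tilde w_h=\sum_\xi U_{\xi,h}\tilde w_{h-d_\xi}$ on $\Lambda$. The first claim follows by induction on $h$. Inequality (13) is Cauchy's estimate for the coefficient of $t^lz^h$ in $\Theta(\lambda/t)X$. ∎

## 3. Estimates in the Borel plane

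The first lemma shows that, at a given point, only one of the divisors can matter. Put
$$
\Pi_h(\tau)=\prod_{i=S}^h\max\big(1,|\Delta_i(\tau)|^{-1}\big).
$$

**Lemma 2.** *If $\beta=\beta(\lambda)<\infty$ and $\varepsilon>0$, then $\Pi_h(\tau)\le Ce^{(\beta+\varepsilon)\omega(h)}$ for all $h$ and all $\tau\in\Lambda$.*

*Proof.* If $r_1=0$, then $\Pi_h\le\delta_S^{-h}$, which suffices. Let $r_1\ge1$ and $y=|\tau|^{-1/\alpha}$. Then
$$
|\Delta_i(\tau)|\ge|1-(u_i/y)^{r_1}|\ge|1-u_i/y|,
$$
and the $u_i$, $S\le i\le h$, are distinct integers in $[1,h]$. If $y\ge2h$, we get $\Pi_h\le2^h$.

If $y<2h$, order the $u_i$ by their distance to $y$. The $(v+1)$-st is at distance at least $v/2$. So for $v\ge1$ its factor in $\Pi_h$ is at most $4h/v$. Hence in both cases
$$
\Pi_h(\tau)\le(4e)^h\max_{S\le i\le h}\delta_i^{-1}.
$$
The maximum is at most $Ce^{(\beta+\varepsilon/2)\omega(h)}$, and $h=o(\omega(h))$. ∎

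Fix $\rho\in(0,1)$ such that the germs $W_j$ are holomorphic near $|\tau|\le\rho$ and agree there with the values given on $\Lambda$. For a parameter $\eta\in(0,1)$ put
$$
\rho_h=\min\big(\rho,\ \eta(h+1)^{-\alpha}\big).
$$

**Lemma 3.**

*(i) The germ $w_h$ is holomorphic near $|\tau|\le\rho_h$. For each $\theta<1$ we have $|w_h|\le Ce^{-\theta\omega(h)}$ on that disc. Consequently $|w_{h,n}|\le Ce^{-\theta\omega(h)}\rho_h^{-n}$.*

*(ii) If $\kappa<\infty$ and $0<\theta<1-\beta$, then $|w_h(\tau)|\le Ce^{-\theta\omega(h)}$ for $\tau\in\Lambda$ with $|\tau|\le2$.*

*(iii) If $\kappa<\infty$, $\tau\in\Lambda$ and $|\tau|=Q^L>2$, then*
$$
|w_h(\tau)|\le C^{h+1}\,(h!)^{-1/d^*}\,Q^{\kappa L^2}\max_{j<S}|w_j(\tau)|.
$$

*Proof.* In the situations of (i) and (ii) we claim that, for $S+s_\xi\le i\le h$,

$$
|g_{\xi,i}(\tau)|\le Ce^{\omega(i-d_\xi)-\omega(i)}\max\big(1,|\Delta_i(\tau)|^{-1}\big).\tag{14}
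$$

If $\mu>0$, this follows from (10), from $|\tau|\le2$, and from
$$
m_\xi i\ge\mu d_\xi i\ge\tfrac12\mu\big(i^2-(i-d_\xi)^2\big).
$$

Let $\mu=0$. Then $\omega(i)-\omega(i-d_\xi)\le\nu d_\xi(\log i+1)$. So it suffices to prove (14) with $i^{-\nu d_\xi}$ in place of the exponential. This is clear if $m_\xi>0$.

If $m_\xi=0$, put $y=u_i^\alpha|\tau|$. In case (i) we have $y\le1$. In case (ii), $\kappa<\infty$ forces $a_\xi\le r_2$, so $y^{a_\xi}\le1+y^{r_2}\le2+|\Delta_i(\tau)|$. In both cases
$$
\frac{|\tau|^{a_\xi}}{|\Delta_i(\tau)|}\le3u_i^{-\alpha a_\xi}\max\big(1,|\Delta_i(\tau)|^{-1}\big).
$$
Together with $u_i\ge i/S$, (10) and the definition of $\nu$, this proves (14).

The exponentials in (14) telescope along a path. So (11) gives
$$
|w_h(\tau)|\le C^{h+1}e^{-\omega(h)}\Pi_h(\tau).
$$
In case (i) we have $|\Delta_i(\tau)|\ge1-\eta$ for $i\le h$. This gives holomorphy and $\Pi_h\le(1-\eta)^{-h}$. In case (ii) we apply Lemma 2. Since $h=o(\omega(h))$, both (i) and (ii) follow.

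For (iii), note that $|\Delta_i(\tau)|\ge|\tau|^{r_2}/2$. Hence
$$
|g_{\xi,i}(\tau)|\le Ci^{-1}Q^{(a_\xi-r_2)L-m_\xi i}.
$$
The exponent satisfies
$$
(a_\xi-r_2)L-m_\xi i\le\int_{i-d_\xi}^i\frac{(a_\xi-r_2)L-m_\xi y}{d_\xi}\,dy\le\int_{i-d_\xi}^iL\,\phi(y/L)\,dy .
$$
Along a path these intervals do not overlap, so the exponents add up to at most $\kappa L^2$. Also $h_v^{d^*}\ge h_v!/h_{v-1}!$, so $\prod_vh_v^{d^*}\ge h!/(S-1)!$. Now apply (11). ∎

We will use the following computation twice. Let $r_1\ge1$ and $\theta>0$. If $n,y\to\infty$ with $\theta y\omega'(y)\sim\alpha n$, then

$$
y=o(n),\qquad\omega(y)=O(n),\qquad y^{\alpha n}e^{-\theta\omega(y)}=\theta^{-\sigma n}G_n\,e^{o(n)}.\tag{15}
$$

Indeed, for $\mu>0$ we have $y^2\sim\alpha n/(\theta\mu\log Q)$ and $\theta\omega(y)\sim\alpha n/2$. For $\mu=0$ we have $y\sim\alpha n/(\theta\nu\log n)$ and $\theta\omega(y)\sim\alpha n$.

**Lemma 4.** *Let $r_1\ge1$ and $R,\theta>0$. The sum $\Sigma_n=\sum_hR^he^{-\theta\omega(h)}\rho_h^{-n}$ is finite for every $n$, and*
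$$
\limsup_{n\to\infty}(\Sigma_n/G_n)^{1/n}\le\eta^{-1}\theta^{-\sigma}.
$$

*Proof.* Let $0<\theta'<\theta$. The series $\sum_hR^he^{\theta'\omega(h+1)-\theta\omega(h)}$ converges, so
$$
\Sigma_n\le C\rho^{-n}+C\eta^{-n}\sup_{y\ge1}y^{\alpha n}e^{-\theta'\omega(y)}.
$$
For large $n$ the supremum is attained where $\theta'y\omega'(y)=\alpha n$. Apply (15), note that $G_n^{1/n}\to\infty$, and let $\theta'\to\theta$. ∎

## 4. Proof of Theorem 1

Since $\beta<\infty$, every point of $\Lambda$ is regular. Uniqueness follows from Lemma 1.

**Existence.** If $|\lambda q^l|=Q^L>2$, then $0\le l\le L<l+1$. By Lemma 3(iii) and (H), for every $R>0$,
$$
\sum_hR^h|w_h(\lambda q^l)|\le C(BQ^{2\kappa})^lQ^{l^2/2}.
$$
Put $r_0=|\lambda|Q^{1/2-2\kappa}/B$, which does not depend on $R$. For $|t|\le r<r_0$ we obtain

$$
\sum_hR^h\sum_{l:\,|\lambda q^l|>2}|w_h(\lambda q^l)|\,Q^{-l(l+1)/2}\,|t/\lambda|^l\le C.\tag{16}
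$$

By Lemma 3(ii), the corresponding sum over the remaining $l$ converges locally uniformly for $t\neq0$.

Define $X=\sum_h\mathcal Lw_h(t)\,z^h$. We have just shown that $\Theta(\lambda/t)X$ is holomorphic on $\{0<|t|<r_0\}\times\mathbb C$. By (6), the coefficients $\mathcal Lw_h$ satisfy (9). So $X$ is a $\lambda$-solution. If $B$ can be taken arbitrarily small, then $r_0$ is arbitrarily large.

**Asymptotics.** Fix $\eta\in(0,1)$ and $0<\theta<1-\beta$. Put $\mathcal R_{h,n}(\tau)=w_h(\tau)-\sum_{i<n}w_{h,i}\tau^i$. We claim that for all $\tau\in\Lambda$

$$
|\mathcal R_{h,n}(\tau)|\le Ce^{-\theta\omega(h)}\Big(\frac{|\tau|}{\eta\rho_h}\Big)^n+\mathbf 1_{|\tau|>2}\,|w_h(\tau)|.\tag{17}
$$

For $|\tau|\le\eta\rho_h$, sum the tail of the Taylor series using Lemma 3(i). For $|\tau|>\eta\rho_h$, the same lemma gives
$$
\sum_{i<n}|w_{h,i}\tau^i|\le Ce^{-\theta\omega(h)}\sum_{i<n}\eta^i\Big(\frac{|\tau|}{\eta\rho_h}\Big)^i\le\frac{Ce^{-\theta\omega(h)}}{1-\eta}\Big(\frac{|\tau|}{\eta\rho_h}\Big)^n.
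$$
If also $|\tau|\le2$, then $w_h(\tau)$ itself is bounded by Lemma 3(ii). This proves (17).

By Lemma 3(i), the series (12) converge for all $z$. By (6),
$$
X-\sum_{i<n}f_it^i=\sum_hz^h\,\mathcal L\mathcal R_{h,n}.
$$
Let $t\in\mathcal T_{\delta,r}$ and $|z|\le R$. By (7), the first term of (17) contributes at most $C\eta^{-n}\Sigma_nQ^{n(n-1)/2}|t|^n$. By (16), the second contributes at most $C/|\Theta(\lambda/t)|$, which we bound by (8). Therefore
$$
\Big|X-\sum_{i<n}f_it^i\Big|\le C\big(1+\eta^{-n}\Sigma_n\big)\,Q^{n(n-1)/2}|t|^n.
$$

If $r_1\ge1$, choose $\eta$ and $\theta$ with $\eta^{-2}\theta^{-\sigma}<A$. Lemma 4 then gives (5). If $r_1=0$, then $\rho_h=\rho_0$ for all $h$, so $\Sigma_n\le C\rho_0^{-n}$. ∎

## 5. Proof of Theorem 2

The upper bound follows from (12), Lemma 3(i) and Lemma 4, on letting $\eta,\theta\to1$.

For lower bounds we use the polynomial dependence on $b$. The use of the Bernstein–Walsh inequality to prove generic divergence follows Pérez-Marco [8], who built on an idea of Ilyashenko.

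We need two facts from [2, Chapters 4 and 5]. First, a countable union of pluripolar sets is pluripolar. Second, if $K\subset\mathbb C^E$ is compact and not pluripolar, there is $C_K\ge1$ such that every polynomial $P$ satisfies $|P|\le C_K^{\deg P}\max_K|P|$ on the closed unit polydisc.

**Lemma 5.** *Let $(P_i)$ be a family of polynomials on $\mathbb C^E$. Let $N_i\ge\max(1,\deg P_i)$ and $M_i>0$. Let $Z$ be the set of $b$ for which there is $C$ with $|P_i(b)|\le C^{N_i}M_i$ for all $i$.*

*If $Z$ is not pluripolar, there is $C$ such that $|P_i|\le C^{N_i}M_i$ on the closed unit polydisc for all $i$. The same bound then holds for every coefficient of $P_i$. If $|E|=1$ and the $P_i$ are monomials, these conclusions hold as soon as $Z$ contains a nonzero point.*

*Proof.* The set $Z$ is the union, over positive integers $C$, of the compact sets
$$
\{b:\ |b|\le C,\ |P_i(b)|\le C^{N_i}M_i\text{ for all }i\}.
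$$
One of these is not pluripolar. Apply the second fact to it, and then Cauchy's estimates. The last statement is immediate. ∎

Now take a leading term. Set its coefficient equal to $1$ and all other $b_\xi$ equal to $0$, and drop its index. We keep the weight $\omega$ of the original equation.

Let $k\le j<S$ with $w_j\ne0$ as a germ, and let $v_0$ be its order of vanishing at $0$. For $h=j+pd$ with $p\ge1$, formula (11) becomes

$$
w_h(\tau)=\frac{\Phi_p\,\tau^{ap}\,w_j(\tau)}{\prod_{i=1}^p\Delta_{j+id}(\tau)},\qquad\Phi_p=\prod_{i=1}^pc(j+id)\,q^{-m(j+id)}.\tag{18}
$$

If $p\to\infty$ and $|\tau|\asymp h^{-\alpha}$, then (10) gives

$$
\log|\Phi_p\tau^{ap}|=-\frac m{2d}h^2\log Q-\frac{S-k+\alpha a}{d}\,h\log h+O(h)=-(1+o(1))\,\omega(h).\tag{19}
$$

The last equality holds because the term is leading.

Let $\zeta$ be a root of $\Delta_h$, so that $|\zeta|=u_h^{-\alpha}$. Consider the polynomial
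$$
\sum_vP_v\tau^v=\frac{\prod_{i=1}^p\Delta_{j+id}(\tau)}{1-\tau/\zeta}.
$$
It has degree less than $r_2p$ and constant term $1$, and all its roots have modulus at least $|\zeta|$. Hence $\sum_v|P_v\zeta^v|\le2^{r_2p}$.

Put $n=\lfloor h\omega'(h)/\alpha\rfloor$, so that $n/h\to\infty$. Multiply (18) by this polynomial, take the coefficient of $\tau^n$, and multiply by $\zeta^n$. This gives
$$
\sum_vP_v\zeta^v\cdot w_{h,n-v}\,\zeta^{n-v}=\Phi_p\,\zeta^{ap}\sum_{i\le n-ap}w_{j,i}\zeta^i.
$$
For large $p$, the last sum has modulus at least $\frac12|w_{j,v_0}||\zeta|^{v_0}$. By (19), there is therefore $n'$ with $n-r_2p<n'\le n$ and
$$
|w_{h,n'}|\ge u_h^{\alpha n'}e^{-(1+o(1))\omega(h)}.
$$
We have $u_h\sim h$ and $h\omega'(h)\sim\alpha n'$. So (15) with $\theta=1$ gives
$$
|w_{h,n'}|\ge G_{n'}e^{o(n')},\qquad h=o(n').
$$

Consequently, at this particular $b$, no estimate

$$
|w_{h,n}|\le C^{h+1}A^nG_n\qquad(h\ge0,\ n\ge1)\tag{20}
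$$

holds with $A<1$. This $b$ lies in the closed unit polydisc. Apply Lemma 5 for each rational $A\in(0,1)$. It shows that, for generic $b$, (20) fails for every $A<1$ and every $C$.

On the other hand, suppose that the limit superior in Theorem 2 is less than $1$ for some $R$. Then (12) and Cauchy's estimates give (20) with some $A<1$. Hence equality holds for generic $b$ and every $R$. ∎

## 6. Proof of Theorem 3

We show that a solution of any of the three kinds forces

$$
|w_h(\lambda q^l)|\le C^{h+l+1}Q^{l^2/2}\qquad(h\ge S,\ |\lambda q^l|\ge3).\tag{21}
$$

We then show that (21) fails for generic $b$. Note that $l\ge0$ in (21).

### 6.1. Every solution forces (21)

For a $\lambda$-solution this is Lemma 1. So let $X=\sum x_iz^i$ be a solution on $\Omega$, in case (b) or (c). Such a solution need not be a Laplace transform, and need not be unique. We use the adjoint of the recursion (9) to obtain a condition on the data alone.

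Fix $h\ge S$. Let $F_i(\tau)$ be the sum of $\prod_vg_{\xi_v,h_v}(\tau)$ over all paths from $i$ to $h$. Thus $F_h=1$, $F_i=0$ for $i>h$, and

$$
F_i=\sum_\xi g_{\xi,i+d_\xi}F_{i+d_\xi}\quad(i<h),\qquad w_h=\sum_{j<S}F_jw_j.\tag{22}
$$

Here and below, terms with $i<k_\xi$ are omitted.

For $i\ge S$ put $H_i=F_i/\Delta_i$, and let $H_i^+$ be the polynomial part of this rational function. All poles of $H_i$ lie in $|\tau|\le1$. On $|\tau|=2$ the $g_{\xi,i}$ are uniformly bounded, so $|H_i|\le C^h$ there. The Laurent expansion of $H_i$ in $|\tau|>1$ then gives
$$
|H_i(\tau)-H_i^+(\tau)|\le C^h/|\tau|\qquad(|\tau|\ge3).
$$

For $0\le i\le h$ define the polynomial
$$
K_i=H_i^+\Delta_i-\sum_\xi H^+_{i+d_\xi}U_{\xi,i+d_\xi},
$$
where the first term is omitted if $i<S$. Suppose that each $H^+$ is replaced by $H$. By (22), the expression then equals $1$ for $i=h$, equals $0$ for $S\le i<h$, and equals $-F_i$ for $i<S$. Hence, for $|\tau|\ge3$,

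$$
|K_i(\tau)|\le C^h|\tau|^{M-1}\quad(S\le i\le h),\qquad|K_j(\tau)+F_j(\tau)|\le C^h|\tau|^{M-1}\quad(j<S).\tag{23}
$$

In particular, for $i\ge S$ the polynomial $K_i$ has degree less than $M$, and its coefficients are bounded by $C^h$.

Apply $H_i^+(T)$ to equation (9) with index $i$, and sum over $S\le i\le h$. On $q^{-N}\Omega$, for $N$ large, we obtain

$$
Y_h:=\sum_{j<S}K_j(T)x_j=-\sum_{i=S}^hK_i(T)x_i.\tag{24}
$$

By (3) and (6), $Y_h=\mathcal L\big(\sum_{j<S}K_jw_j\big)$. So $\Theta(\lambda/t)Y_h$ is holomorphic on all of $\mathbb C^*$. The right side of (24) is holomorphic on the connected set $q^{-M}\Omega$. By the identity theorem, (24) holds throughout that set.

Cauchy's estimates give $|x_i|\le C^{i+1}$ on each compact subset of $\Omega$. Hence $|Y_h|\le C^h$ on each compact subset of $q^{-M}\Omega$.

In case (b), this bounds $Y_h$ by $C^h$ on a fixed circle centred at $0$. In case (c), $Y_h$ is a polynomial in $t$ of degree $O(h)$, because $\deg K_j=O(h)$. It is bounded by $C^h$ on a fixed small disc. Expanding it at the centre of that disc, we get a bound $C^h$ on the unit circle, with a larger $C$.

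In both cases, Cauchy's estimates for the Laurent coefficients of $\Theta(\lambda/t)Y_h$ give
$$
\Big|\sum_{j<S}K_j(\lambda q^l)\,w_j(\lambda q^l)\Big|\le C^{h+l+1}Q^{l^2/2}\qquad(l\ge0).
$$
Also $|w_j(\lambda q^l)|\le C^{l+1}Q^{l^2/2}$, because $\mathcal Lw_j$ converges. Combining these bounds with (22) and (23) proves (21).

### 6.2. Estimate (21) fails for generic $b$

Let $j$ be as in the theorem. Since $\mathcal LW_j$ converges, $\gamma_j\le\frac12$, and so $\kappa>0$. The function $\phi$ is convex, nonincreasing and piecewise affine. Choose a finite $y_*>0$ such that $\phi>0$ on $[0,y_*)$ and
$$
\kappa_*:=\int_0^{y_*}\phi(y)\,dy>\tfrac12-\gamma_j .
$$
There are points $0=y_0<\dots<y_N=y_*$ and terms of $E$, which we label $1,\dots,N$, such that
$$
\phi(y)=\frac{a_i-r_2-m_iy}{d_i}\quad\text{on }[y_{i-1},y_i],\qquad\frac{m_1}{d_1}>\dots>\frac{m_N}{d_N}.
$$

For large $l$, put $\tau=\lambda q^l$, $|\tau|=Q^L$, and
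$$
p_i=\lfloor L(y_i-y_{i-1})/d_i\rfloor,\qquad h=j+\sum_ip_id_i=O(l).
$$
Consider the words $\pi$ that contain the letter $i$ exactly $p_i$ times for each $i$. Since $j\ge\max_\xi k_\xi$, each such word is a path from $j$ to $h$. By (11), the coefficient of $b_1^{p_1}\cdots b_N^{p_N}$ in $w_h(\tau)$ is $w_j(\tau)\sum_\pi V(\pi)$, where
$$
V(\pi)=\prod_v\tau^{a_{\pi_v}}\,q^{-m_{\pi_v}h_v}\,\psi_{\pi_v}(h_v),\qquad\psi_i(n)=\frac{c_i(n)}{\Delta_n(\tau)}.
$$
We call $h_v$ the *endpoint* of the $v$-th letter.

Let $\pi_0$ be the nondecreasing word. In $\pi_0$, the endpoints of the letters $i$ run in steps of $d_i$ from $Ly_{i-1}+O(1)$ to $Ly_i+O(1)$. Also $\log_Q|\psi_i(h_v)|=-r_2L+O(\log L)$. Therefore

$$
\log_Q|V(\pi_0)|=\kappa_*L^2+O(L\log L).\tag{25}
$$

Since $q$ is complex, we must rule out cancellation between different words. For $i<i'$ put $J_{i,i'}=m_id_{i'}-m_{i'}d_i$. This is a positive integer.

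**Lemma 6.** *As $l\to\infty$,*
$$
\sum_\pi\frac{V(\pi)}{V(\pi_0)}\longrightarrow\prod_{i=1}^{N-1}\prod_{n\ge1}\frac1{1-q^{-nJ_{i,i+1}}}\ne0 .
$$

*Proof.* An *inversion* of $\pi$ is a pair of positions at which a letter $i'$ precedes a letter $i<i'$. Let $I(\pi)$ be the number of inversions. Let $J(\pi)\ge I(\pi)$ be the sum of $J_{i,i'}$ over the inversions. Passing from $\pi_0$ to $\pi$ increases $\sum_vm_{\pi_v}h_v$ by exactly $J(\pi)$. So
$$
V(\pi)/V(\pi_0)=q^{-J(\pi)}\,\Psi(\pi),
$$
where $\Psi(\pi)$ is the ratio of the two products of factors $\psi$.

*Step 1: a uniform bound.* By the formula for $c_i$ and the inequality $|\Delta_n(\tau)|\ge\frac12u_n^{r_1}|\tau|^{r_2}$,

$$
\big(\psi_i(n+1)/\psi_i(n)\big)^{\pm1}=1+O(1/n)\qquad(n\ge S+s_i),\tag{26}
$$

uniformly for $|\tau|\ge2$.

Match the occurrences of each letter in $\pi$ with those in $\pi_0$, in order. The endpoint of an occurrence moves by at most $d^*$ times the number of inversions involving it. So the displacements add up to at most $2d^*I(\pi)$.

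Fix an integer $H\ge1$. At most $2H$ occurrences have an endpoint below $H$ in one of the two words. Apply (26) to each unit of each displacement, treating $n<H$ and $n\ge H$ separately. This gives
$$
\log|\Psi(\pi)|\le C\big(2H^2+2d^*I(\pi)/H\big),
$$
with $C$ independent of $H$. Taking $H$ large, we obtain
$$
|V(\pi)/V(\pi_0)|\le CQ^{-I(\pi)/2},
$$
uniformly in $\pi$ and $l$.

By MacMahon's theorem, $\sum_\pi x^{I(\pi)}$ is a Gaussian multinomial coefficient, hence a product of $N-1$ Gaussian binomial coefficients. Each of these is the generating polynomial of the partitions fitting in a rectangle; see [1, Chapter 3] for both facts. So the number of words with $I$ inversions is at most the coefficient $A_I$ of $x^I$ in $\prod_{n\ge1}(1-x^n)^{-(N-1)}$. This product converges for $|x|<1$, so $\sum_IA_IQ^{-I/2}<\infty$.

*Step 2: the limit for fixed $I$.* Let $l$ be so large that all $p_i>2I$, and let $I(\pi)=I$. No inversion involves letters $i$ and $i'\ge i+2$. Otherwise each of the $p_{i+1}$ letters $i+1$ would form an inversion with one of these two.

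Inversions between $i$ and $i+1$ can involve only the last $I$ letters $i$ and the first $I$ letters $i+1$. So $\pi$ is obtained from $\pi_0$ by independent shuffles at the $N-1$ junctions between blocks. At one junction, the shuffles with $n\le I$ inversions correspond to the partitions of $n$.

At most $2I$ letters move, each by a bounded amount, and their endpoints tend to infinity with $l$. By (26), $\Psi(\pi)\to1$. Writing $\mathrm p$ for the partition function, we get
$$
\sum_{I(\pi)=I}\frac{V(\pi)}{V(\pi_0)}\longrightarrow\sum_{n_1+\dots+n_{N-1}=I}\ \prod_{i=1}^{N-1}\mathrm p(n_i)\,q^{-n_iJ_{i,i+1}}.
$$

By Step 1 we may sum over $I$ by dominated convergence. Euler's product for $\sum_n\mathrm p(n)x^n$ gives the stated limit. ∎

By (25) and Lemma 6, the coefficient of $b_1^{p_1}\cdots b_N^{p_N}$ in $w_h(\lambda q^l)$ has modulus $Q^{(\gamma_j+\kappa_*+o(1))l^2}$ along a sequence $l\to\infty$. Since $h=O(l)$ and $\gamma_j+\kappa_*>\frac12$, these coefficients are not bounded by $C^{h+l+1}Q^{l^2/2}$ for any $C$. By Lemma 5, estimate (21) fails for generic $b$. Together with §6.1, this proves Theorem 3. ∎

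## 7. Proof of Theorem 4

**(a)** It suffices to consider $1\le|\lambda|<Q$. Only countably many $\lambda$ have $\delta_h(\lambda)=0$ for some $h$.

Suppose that $\delta_h(\lambda)<e^{-h}$. Then for some $l$ the number $x=u_h^\alpha\lambda q^l$ satisfies $|1+x^{r_2}|<e^{-h}<\frac12$. So $x$ is within $Ce^{-h}$ of an $r_2$-th root of $-1$. Also $u_h^\alpha Q^l\asymp1$, which leaves a bounded number of values of $l$. Hence the set of such $\lambda$ is covered by a bounded number of discs of radius $Ce^{-h}$.

Since $\sum_he^{-sh}<\infty$ for every $s>0$, the set of $\lambda$ for which this happens infinitely often has Hausdorff dimension zero. Every remaining $\lambda$ satisfies $\log(1/\delta_h)\le h=o(\omega(h))$ for large $h$, so $\beta(\lambda)=0$.

**(b)** Fix $\lambda$. Since $\arg q\notin\pi\mathbb Q$, there is a sequence $l\to-\infty$ along which $(\lambda q^l/|\lambda q^l|)^{r_2}\to-1$. Choose $h$ so that $u_h$ is an integer nearest to $|\lambda q^l|^{-1/\alpha}$. Then $h\to\infty$ and $\Delta_h(\lambda q^l)\to0$. This proves $\inf_h\delta_h(\lambda)=0$.

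It also shows that $\lambda$ is a limit of directions at which $\delta_h=0$ for arbitrarily large $h$. So for each $H$ the open set
$$
\bigcup_{h\ge H}\{\lambda:\ \delta_h(\lambda)<e^{-h\omega(h)}\}
$$
is dense. By Baire's theorem, the intersection of these sets remains dense after the countably many zeros of the $\delta_h$ are removed. On this intersection $\beta=\infty$.

**(c)** Take the special coefficient vector $b$ of §5, for the leading term with $d=1$, and take $j=S-1$. Then (18) applies to every $h\ge S$.

Fix $\beta'$ with $1<\beta'<\beta(\lambda)$. For infinitely many $h$ there is $\tau=\lambda q^l$ with $0<|\Delta_h(\tau)|<e^{-\beta'\omega(h)}$. For such $h$, when large,
$$
|\tau|\asymp h^{-\alpha},\qquad|l|=O(\log h),\qquad|w_j(\tau)|\asymp|\tau|^{v_0},\qquad|\Delta_i(\tau)|\le3\quad(S\le i\le h).
$$
By (18) and (19),
$$
|w_h(\tau)|\ge e^{(\beta'-1-o(1))\,\omega(h)}.
$$
At these points the right side of (13) is $e^{O(h)}$. So (13) fails for this $b$. By Lemma 5 it fails for generic $b$, and by Lemma 1 there is then no $\lambda$-solution. ∎
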